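\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\gf}[1]{\langle #1\rangle}

\begin{document}

\title[Valuations of the Taylor coefficients of mirror maps]
{On the $p$-adic valuations of the Taylor coefficients of mirror maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler and Rivoal, and in greater generality Delaygue, proved that the
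canonical coordinates $q(z)$ attached to suitable ratios of factorials have
integral Taylor coefficients. For all these series we sharpen integrality to a
lower bound for the $p$-adic valuation of the $n$-th coefficient, to which the
digits $n_i$ of $n$ in base $p$ contribute one by one, and we give conditions
under which the bound is the exact valuation. For the mirror of the
Calabi--Yau hypersurfaces of degree $N$, for instance, the $n$-th coefficient
of $q(z)/z$ has $2$-adic valuation at least $\sum_{i<w}n_i(w-i)$, where
$w=v_2(N\cdot N!)-\lfloor\log_2N\rfloor$, with equality for all $n<2^{w+1}$.
As an application, mirror maps satisfy congruences like those of Lehner for the
$j$-function. For the quintic, the $n$-th coefficient of the mirror map is
divisible by $2^{2\alpha-1}$ if $2^\alpha\mid n$ and by $5^{4\alpha}$ if
$5^\alpha\mid n$, and both exponents are best possible for every $\alpha\ge1$.
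\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Mirror maps}
The mirror map of the quintic threefold,
\begin{equation}\label{eq:quintic}
z(q)=q-770q^2+171525q^3-81623000q^4-35423171250q^5-\cdots,
\end{equation}
owes its fame to the enumeration of rational curves by Candelas, de la Ossa,
Green and Parkes \cite{CdGP}. It is a relative of the modular function $1/j$,
and, like $1/j$, it has integral coefficients. The coefficients of classical
modular functions are, in addition, divisible by high powers of small primes,
in a way that depends on the index. Our aim is to establish such divisibility
for the integral mirror maps which come from ratios of factorials, and to find
the exact powers in many cases.

Let $(e_i)$ and $(f_j)$ be two finite sequences of positive integers with the
same sum and no common entry, and let $M$ be the largest of all their entries.
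We put
$$
B(m):=\frac{\prod_i(e_im)!}{\prod_j(f_jm)!},\qquad
\Delta(x):=\sum_i\fl{e_ix}-\sum_j\fl{f_jx}.
$$
The Landau function $\Delta$ is $1$-periodic and vanishes on $[0,1/M)$.
With $H_n:=\sum_{i=1}^n1/i$ and $1\le L\le M$, let
$$
F(z):=\sum_{m\ge0}B(m)z^m,\qquad G_L(z):=\sum_{m\ge1}H_{Lm}B(m)z^m,\qquad
q_L(z):=\exp\frac{G_L(z)}{F(z)}.
$$
The \emph{canonical coordinate} is
$q(z):=z\prod_iq_{e_i}(z)^{e_i}\prod_jq_{f_j}(z)^{-f_j}$, and its compositional
inverse $z(q)=\sum_{n\ge1}b_nq^n$ is the \emph{mirror map}. The series
\eqref{eq:quintic} corresponds to $B(m)=(5m)!/m!^5$.

After work of Dwork \cite{Dw2}, Lian and Yau \cite{LY1} and Zudilin \cite{Zu},
Krattenthaler and Rivoal \cite[Theorem~1]{KR} proved that $q_L(z)\in\Z[[z]]$
for $1\le L\le M$ whenever $\Delta$ is weakly increasing on $[0,1)$. Delaygue
\cite{De1} obtained the same conclusion under the weaker condition
\begin{equation}\label{eq:D}
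\Delta(x)\ge1\quad\text{for }1/M\le x<1,
\end{equation}
and showed that, among integral ratios $B(m)$, this condition is also
necessary. \emph{We assume \eqref{eq:D} throughout the paper.}

The known refinements concern roots: one shows that $Q(z)^{1/V}\in\Z[[z]]$,
where $Q(z)$ is $q_L(z)$ or $q(z)/z$, and $V$ is as large as possible; see
\cite{LY2}, \cite[Theorem~2]{KR}, \cite{KR2}, \cite{De2} and \cite{DRR}.
Write $v_p$ for the $p$-adic valuation and $[z^n]$ for the coefficient of
$z^n$. If $w=v_p(V)$, such a statement gives
\begin{equation}\label{eq:old}
v_p\big([z^n]Q(z)\big)\ge w-v_p(n).
\end{equation}
The example $(1+z)^{p^w}$ shows that, for $1\le n\le p^w$, nothing better than
\eqref{eq:old} follows from the integrality of a root, even when $V$ is optimal.

\subsection{Divisibility according to the digits of the index}
We fix a prime $p$. We write $n=\sum_in_ip^i$ for the expansion of an integer
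$n\ge0$ in base $p$, and we put
$$
s(n):=\sum_{i\ge0}n_i,\qquad s_i(n):=n_0+\dots+n_i,\qquad
\om_{\ka,w}(n):=\sum_{0\le i<w}n_i\min\{\ka,w-i\},
$$
where $\ka\ge0$ and $w$ are real numbers. Furthermore, let
$$
\la:=\inf_{m\ge1}\frac{v_p(B(m))}{s(m)},\qquad h:=\fl{\log_pM},\qquad
T_r(y):=\sum_{\ell=1}^r\Delta(y/p^\ell).
$$
We call an integer $c\ge0$ \emph{admissible} if
\begin{equation}\label{eq:c}
T_{i+c}(n)\ge\la\,s_i(n)\quad\text{for all integers }i,n\ge0.
\end{equation}
Admissible integers always exist, and Lemma~\ref{lem:c} in
Section~\ref{sec:out1} provides explicit ones. Our main result is the following.

\begin{theo}\label{thm:1}
Let $c$ be admissible. Let $t_1,\dots,t_M$ be integers, not all zero, or, more
generally, rational numbers, not all zero, such that
$Q(z):=\prod_{L=1}^Mq_L(z)^{t_L}$ lies in $\Z_p[[z]]$. Put
$w_0:=\la-c+\min_Lv_p(t_L)$.

$(i)$ For all $n\ge0$, we have $v_p\big([z^n]Q(z)\big)\ge\om_{\la,w_0}(n)$.
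In particular,
$$
v_p\big([z^n]q_L(z)\big)\ge\sum_{0\le i<\la-c}n_i\,(\la-c-i)
\quad\text{for }1\le L\le M.
$$

$(ii)$ Let $w\ge0$ be an integer such that $w_0\le w\le w_0+\la$ and
$Q(z)^{1/p^w}\in\Z_p[[z]]$, and put $\ka:=\la+w_0-w$. Then, for all $n\ge0$,
\begin{equation}\label{eq:main}
v_p\big([z^n]Q(z)\big)\ge\om_{\ka,w}(n).
\end{equation}

$(iii)$ If, in $(ii)$, we have $\ka\ge1$ and $v_p([z]Q(z))=w$, then
\eqref{eq:main} is an equality for all $n<p^{w+1}$ with $v_p(n)>w-\ka$.
\end{theo}

\begin{Remarks}
(a) The right-hand side of \eqref{eq:old} never exceeds $w$. If $\ka\ge w$,
that of \eqref{eq:main} goes up to $(p-1)w(w+1)/2$, and its mean value is half
of this.

(b) We have $\la>0$ if and only if $p\le M$. For $p>M$ the theorem says no more
than that $Q(z)$ is $p$-integral. In general, $\la$ cannot be replaced in $(i)$
by a larger number, whatever the value of $c$; see the remarks after
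Corollary~\ref{cor:quintic}.

(c) As an example, take the ratio
$$
B(m)=\frac{(30m)!\,(5m)!\,(3m)!\,(2m)!}{(15m)!\,(10m)!\,(6m)!\,m!^9}
$$
from \cite{KR}, and $p=2$. Then $v_2(B(m))=8s(m)$, and Lemma~\ref{lem:c} gives
$c=5$. Hence the $n$-th coefficient of each of the thirty series $q_L(z)$ is
divisible by $2^{3n_0+2n_1+n_2}$.
\end{Remarks}

\subsection{Exact valuations in special cases}
Let now
\begin{equation}\label{eq:special}
B(m)=\prod_{j=1}^k\frac{(N_jm)!}{m!^{N_j}},\qquad N_1,\dots,N_k\ge2.
\end{equation}
By Lemma~\ref{lem:c}, we then have $\la=v_p(N_1!\cdots N_k!)$, and $c=h$ is
admissible. Let $\Theta_L$ be the denominator of $H_L$. According to
\cite[Theorem~2]{KR}, the series $q_L(z)^{\Theta_L/B(1)}$ lies in $\Z[[z]]$.
Since $[z]q_L(z)=B(1)H_L$ and $v_p(\Theta_L)\le h\le\la$, Theorem~\ref{thm:1}
specialises as follows.

\begin{coro}\label{cor:special}
Let $B(m)$ be given by \eqref{eq:special}, let $1\le L\le M$, and put
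$w:=\la-v_p(\Theta_L)$ and $\ka:=\la-h+v_p(\Theta_L)$. Then
$v_p([z^n]q_L(z))\ge\om_{\ka,w}(n)$ for all $n$. If $p$ does not divide the
numerator of $H_L$, equality holds for all $n<p^{w+1}$ with
$v_p(n)>h-2v_p(\Theta_L)$.
\end{coro}

For hypersurfaces of degree $N$, that is, for $B(m)=(Nm)!/m!^N$, we can
describe the cases of equality for all $n$. Here we write
\begin{equation}\label{eq:mu}
\delta:=h-v_p(N),\qquad \mu:=\la-\delta=v_p(N\cdot N!)-\fl{\log_pN}.
\end{equation}

\begin{theo}\label{thm:2}
Let $B(m)=(Nm)!/m!^N$, let $q(z)/z=\sum_nQ_nz^n$, and let $p\le N$. Assume
either that $p=2$, or that $\delta\ge1$ and $v_p(H_d)=0$, where $d$ is the
leading digit of $N$ in base $p$. Then, for all $n\ge0$,
$$
v_p(Q_n)\ge\sum_{0\le i<\mu}n_i\,(\mu-i),
$$
with equality if and only if $p$ does not divide $Q_{p^\mu\fl{n/p^\mu}}$.
Equality holds for all $n<p^{\mu+1}$ and, if $\mu\ge1$, for infinitely many $n$
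in every residue class modulo $p^\mu$.
\end{theo}

\begin{Remarks}
(a) For $N=6$ we have
$$
q(z)/z=1+6264z+87103188z^2+1736438167584z^3+\cdots.
$$
At $p=2$ we have $\mu=3$. So the $2$-adic valuations of $Q_0,\dots,Q_7$, and
again those of $Q_8,\dots,Q_{15}$, are $0,3,2,5,1,4,3,6$. For $N=100$ the
theorem gives the $2$-adic valuations of the first $2^{94}$ coefficients.

(b) The truncation at $\ka$ in \eqref{eq:main} cannot be omitted. For $N=6$ and
$p=3$ one may take $w=3$, by \cite[Corollary~1]{KR}, but $v_3(Q_2)=4<2w$.
\end{Remarks}

\subsection{Congruences of Lehner type}
Lehner \cite{Le1,Le2} proved that, for $p=2,3,5,7$, the $p$-adic valuation of
the $n$-th coefficient of $j$ grows at least linearly with $v_p(n)$. Because
Theorem~\ref{thm:1} applies to all powers of $q(z)/z$, it leads to an analogue
for mirror maps. We write $x_+:=\max\{x,0\}$.

\begin{coro}\label{cor:lehner}
For every ratio $B(m)$ satisfying \eqref{eq:D}, every admissible $c$ and all
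$n\ge1$,
$$
v_p(b_n)\ge\big((p-1)\la-1\big)\,v_p(n)-(p-1)\binom c2 .
$$
\end{coro}

\begin{theo}\label{thm:3}
Let $B(m)=(Nm)!/m!^N$, $p\le N$, $n\ge1$ and $\al:=v_p(n)$.

$(i)$ We have
$$
v_p(b_n)\ge\big(N-s(N)-1\big)\al-(p-1)\sum_{j=1}^{\al}(\delta-j)_+ .
$$
Equality holds if $p=2$, $N=2^d+1$ with $d\ge2$, and $n=2^\al$.

$(ii)$ Let $m\ge1$, and let $m^*$ be the least non-negative residue of $-m$
modulo $p^\al$. Then $v_p([q^n]z(q)^m)\ge\mu\,s(m^*)$. In particular,
$$
v_p(b_n)\ge(p-1)\mu\al .
$$
If $p$ is odd, $N$ is a power of $p$ and $n=p^\al$, this is an equality, that
is, $v_p(b_n)=(N-1)\al$.
\end{theo}

\begin{coro}\label{cor:quintic}
The coefficients of the mirror map \eqref{eq:quintic} of the quintic satisfy
$$
v_2(b_n)\ge2v_2(n)-1,\qquad v_3(b_n)\ge v_3(n),\qquad v_5(b_n)\ge4v_5(n).
$$
The first bound is attained for $n=2,4,8,\dots$, and the last one for
$n=5,25,125,\dots$.
\end{coro}

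\begin{Remarks}
(a) For $p=2$ and $N=2^d+1$ with $d\ge2$, the rate $(p-1)\la-1$ in
Corollary~\ref{cor:lehner} is exact, by Theorem~\ref{thm:3}$(i)$. A larger
value of $\la$ in Theorem~\ref{thm:1}$(i)$ would give a larger rate, so that
$\la$ is best possible in these cases.

(b) For $p\mid n$, the integrality of a $p^w$-th root of $z(q)/q$ gives only
$v_p(b_n)\ge w$, a bound which does not grow with $v_p(n)$.
\end{Remarks}

\subsection{Method of proof}
The proofs of integrality in \cite{KR,De1} consist in showing that
$F(z)G_L(z^p)-pF(z^p)G_L(z)$ is divisible by $p$. We replace $z^p$ by
$z^{p^{r+1}}$ and keep track of the lowest $r$ digits of the exponent.

\begin{prop}\label{prop:1}
For all integers $r,n\ge0$ and $1\le L\le M$, we have
$$
[z^n]\Big(F(z)\,G_L\big(z^{p^{r+1}}\big)-p^{r+1}F\big(z^{p^{r+1}}\big)\,G_L(z)\Big)
\in p^{1+T_r(n)}\Z_p .
$$
\end{prop}

The case $r=0$ is the known congruence, of which we obtain a short proof along
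the way. We do not use Dwork's theorem on formal congruences. Instead, we extend
$B$ to real arguments and consider a module spanned by its translates. Modulo
$p$, each substitution $x\mapsto a+px$ maps this module into the line spanned by
$B$, and so it makes $2\times2$ determinants divisible by $p$. To divide by
$F(z)$ and to exponentiate, we then work in rings of power series defined by
subadditive functions of the digits.

\subsection{Related work and perspectives}
The closest earlier results are the theorems of Krattenthaler and Rivoal
\cite{KR,KR2} and of Delaygue \cite{De1,De2} recalled above. Our treatment of
the harmonic numbers in Lemma~\ref{lem:harm} follows theirs. The use of an
operator of rank one modulo $p$ goes back to Dwork \cite{Dw1,Dw2}, and the
divisibility of its minors plays a similar part in the work of Beukers and
Vlasenko \cite{BV}. Lower bounds in terms of digits were given by Delaygue
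\cite{De3} for Ap\'ery-like numbers, which correspond to the coefficients of
$F(z)$. On the modular side, Jenkins, Keck and Moss \cite{JKM} proved that the
$n$-th coefficient of the $m$-th power of $(\eta(2\tau)/\eta(\tau))^{24}$ is
divisible by $2^{3s(m^*)}$, in our notation; see \cite{JK} for the levels $3$,
$5$ and $7$. Theorem~\ref{thm:3}$(ii)$ has the same shape, but its proof uses no
modular equation.

Some questions remain open. We determine $v_p(b_{p^\al})$ only for the two
families in Theorem~\ref{thm:3}; in particular, we do not claim that the bound
at $p=3$ in Corollary~\ref{cor:quintic} is optimal. Neither do we determine the
exact valuations in Theorem~\ref{thm:1} when $v_p(n)\le w-\ka$.

\subsection{Structure of the paper}
Section~\ref{sec:out1} reduces Theorem~\ref{thm:1} to Proposition~\ref{prop:1}
and Lemmas~\ref{lem:c}--\ref{lem:step}. Section~\ref{sec:out2} reduces the
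remaining results to Lemmas~\ref{lem:log}--\ref{lem:two}.
Proposition~\ref{prop:1} is established in Section~\ref{sec:dwork}, and the six
lemmas in Sections~\ref{sec:5}--\ref{sec:8}.

\section{Outline of the proof of Theorem~\ref{thm:1}}\label{sec:out1}

From now on we write $v$ for $v_p$. We begin with the values of the constants
announced in the Introduction.

\begin{lem}\label{lem:c}
If $p>M$, then $\la=0$ and $c=0$ is admissible. If $p\le M$, then
$\la\ge1/(p-1)$, and
$$
c=1+h\,\lceil\sigma/\la\rceil,\qquad\text{where }
\sigma:=\sum_{\ell=1}^h\ \max_{0\le x\le p^{-\ell}}\Delta(x),
$$
is admissible. For the ratios \eqref{eq:special}, we have $\la=v(B(1))$ and
$c=h$ is admissible.
\end{lem}

Note that $\sigma=v(B(1))$ when $\Delta$ is weakly increasing on $[0,1)$.

By a \emph{weight} we mean a function $\om(n)=\sum_in_i\rho_i$, where
$\rho_0\ge\rho_1\ge\dots\ge0$ are real numbers. The functions $\ka s$,
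$\ka s_i$ and $\om_{\ka,w}$ are weights. We put
$$
R_\om:=\Big\{\sum_{n\ge0}a_nz^n\in\Z_p[[z]]:\ v(a_n)\ge\om(n)\text{ for all }n\Big\}.
$$

\begin{lem}\label{lem:ring}
$(i)$ $R_\om$ is a $z$-adically closed subring of $\Z_p[[z]]$, and its elements
with constant term $1$ are units of $R_\om$.

$(ii)$ If $\ga\in\Q_p$ and $v(\ga)\ge\om(n)>0$, then $\exp(\ga z^n)\in R_\om$.
\end{lem}

Write $\log Q(z)=\sum_{n\ge1}\ga_nz^n$. In order to treat $(i)$ and $(ii)$
together, we put $(\ka,w):=(\la,w_0)$ in case $(i)$.

\subsection{First step: the logarithm}
We claim that
\begin{equation}\label{eq:log}
v(\ga_n)\ge w-i+\ka\big(s_i(n)-1\big)\quad\text{for all }n\ge1\text{ and }i\ge v(n).
\end{equation}
Let $r:=i+c$, $Z:=z^{p^{r+1}}$ and $g_L:=G_L/F$. By Proposition~\ref{prop:1} and
\eqref{eq:c},
$$
F(z)F(Z)\big(p^rg_L(z)-p^{-1}g_L(Z)\big)\in R_{\la s_i}.
$$
The series $F(z)$ lies in $R_{\la s_i}$ by the definition of $\la$. So does
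$F(Z)$, because $s_i$ vanishes on the multiples of $p^{i+1}$. By
Lemma~\ref{lem:ring}$(i)$, we may divide by both. If $v(n)\le i$, then $z^n$
does not occur in $g_L(Z)$, and we obtain
$$
v\big([z^n]g_L(z)\big)\ge\la s_i(n)-i-c .
$$
This proves \eqref{eq:log} in case $(i)$.

In case $(ii)$, the inequality \eqref{eq:log} follows from case $(i)$ if
$s_i(n)\ge2$, because $\la=\ka+(w-w_0)$. For $s_i(n)=1$ we use the lemma of
Dieudonn\'e and Dwork (see \cite[Lemma~5]{Zu}): for $g\in z\Q[[z]]$, we have
$\exp g(z)\in\Z_p[[z]]$ if and only if $g(z)-g(z^p)/p\in\Z_p[[z]]$. Applied to
$p^{-w}\log Q$, it gives $v(\ga_n)\ge w$ for $p\nmid n$, and
$pn\ga_{pn}\equiv n\ga_n\bmod p^{w+1}$ for all $n$. Hence
\begin{equation}\label{eq:DD}
v(n\ga_n)\ge w\quad\text{and}\quad p^i\ga_{p^i}\equiv\ga_1\bmod p^{w+1}
\qquad(n\ge1,\ i\ge0).
\end{equation}
The first of these relations settles the case $s_i(n)=1$.

\subsection{Second step: the exponential}
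Let $\om:=\om_{\ka,w}$. If $\ka=0$ or $w\le0$, there is nothing to prove.
Otherwise, let $v(n)<w$, and take for $i$ in \eqref{eq:log} the largest index
less than $w$ with $n_i\ne0$. We get
\begin{equation}\label{eq:gaom}
v(\ga_n)\ge\om(n)>0\qquad(v(n)<w).
\end{equation}
By Lemma~\ref{lem:ring}, the product $E(z):=\prod_{v(n)<w}\exp(\ga_nz^n)$ is a
unit of $R_\om$. The quotient $Q/E$ lies in $\Z_p[[z]]$, and it involves only
exponents $n$ with $v(n)\ge w$, for which $\om(n)=0$. Hence $Q/E\in R_\om$, and
therefore $Q\in R_\om$. This proves $(i)$ and $(ii)$.

\subsection{Third step: equality}
The next lemma removes the digits of $n$ one unit at a time.

\begin{lem}\label{lem:step}
Let $\ka\ge1$, let $w\ge0$ be an integer, and let $\om=\om_{\ka,w}$. Suppose that
$\sum_mQ_mz^m=\exp\sum_{m\ge1}\ga_mz^m$ lies in $R_\om$. Let $n\ge1$ be such
that $i:=v(n)$ satisfies $w-\ka\le i\le w$, the first inequality being strict
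unless $i=0$. Assume that $v(\ga_{p^i})=w-i$ and that, for $1\le m\le n$,
\begin{alignat}{2}
v(\ga_m)&\ge\om(m)&\quad&\text{if }v(m)<i,\label{eq:h1}\\
v(m\ga_m)&>i+\om(m)&&\text{if }v(m)\ge i\text{ and }m\ne p^i.\label{eq:h2}
\end{alignat}
Then $v(Q_n)=\om(n)$ if and only if $v(Q_{n-p^i})=\om(n-p^i)$.
\end{lem}

In the situation of $(iii)$, let $1\le n<p^{w+1}$ and $i=v(n)>w-\ka$. By
\eqref{eq:DD}, we have $v(\ga_{p^i})=w-i$. For $m\le n$, apply \eqref{eq:log} at
the position $j\le w$ of the leading digit of $m$:
$$
v(\ga_m)\ge w-j+\ka\big(s(m)-1\big)\ge\om(m).
$$
This gives \eqref{eq:h1}, and also \eqref{eq:h2} when $v(m)>i$. If $v(m)=i$ and
$m\ne p^i$, then the second inequality is strict, because $s(m)\ge2$ and
$w-i<\ka$. Thus Lemma~\ref{lem:step} applies, and $(iii)$ follows by induction
on $n$, starting from $Q_0=1$.

\section{Outline of the proofs of Theorems~\ref{thm:2} and \ref{thm:3}}\label{sec:out2}

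In this section we write $Q(z):=q(z)/z$, $g(z):=\log Q(z)=\sum_mg_mz^m$ and
$\vartheta:=z\,d/dz$. Lagrange inversion gives
\begin{equation}\label{eq:lagr}
b_n=\frac1n[z^{n-1}]Q(z)^{-n},\qquad
[q^n]z(q)^m=[z^{n-m}]\,Q(z)^{-n}\big(1+\vartheta g(z)\big).
\end{equation}
If $\al=v(n)$, the lowest $\al$ digits of $n-1$ are equal to $p-1$. We apply
Theorem~\ref{thm:1}$(i)$ to $Q^{-n}$, for which $w_0\ge\la-c+\al$, and find
\begin{equation}\label{eq:bn}
v(b_n)\ge(p-1)\sum_{j=1}^\al\big(\la-(c-j)_+\big)-\al .
\end{equation}
This implies Corollary~\ref{cor:lehner}.

For the rest of the section, let $B(m)=(Nm)!/m!^N$ and $p\le N$. Then
$Q=(q_N/q_1)^N$, and we take $c=h$. The number $w_0$ is therefore $\mu$ for $Q$,
and $\mu+\al$ for $Q^{-n}$. We need an estimate which involves \emph{all} the
digits of the index.

\begin{lem}\label{lem:log}
For all $m\ge1$, we have $v(mg_m)\ge\mu\,s(m)$.
\end{lem}

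\subsection{Theorem~\ref{thm:2}}
Put $w:=\mu\le\la$ and $\om:=\om_{\la,w}$. The lower bound is
Theorem~\ref{thm:1}$(i)$. Since $p^hH_N\equiv H_d\bmod p$, and $d=1$ if $p=2$,
we have $v(H_N)=-h<0$. Hence $Q_1=N\cdot N!\,(H_N-1)$ has valuation $w$.
Moreover, $Q^{\Theta_N/(N\cdot N!)}\in\Z[[z]]$ by \cite[Corollary~1]{KR}, so that
$U:=Q^{1/p^w}$ lies in $\Z[[z]]$. Thus \eqref{eq:DD} holds, and
Theorem~\ref{thm:1}$(iii)$ applies with $\ka=\la$. It shows that
$p\nmid Q_{ap^w}$ for $0\le a<p$.

Now let $n$ be any integer with $i=v(n)<w$. We check the assumptions of
Lemma~\ref{lem:step}. Condition \eqref{eq:h1} is \eqref{eq:gaom}. Let
$v(m)\ge i$ and $m\ne p^i$. By Lemma~\ref{lem:log},
$$
v(mg_m)\ge w\,s(m)=\om(m)+\sum_jm_j\min\{j,w\}.
$$
The last sum exceeds $i$, unless $i=0$ and $2\le m<p$. In that case $p$ is odd,
so that $\la=w+\delta>w$, and \eqref{eq:log} gives
$v(g_m)\ge w+\la(m-1)>\om(m)$. Hence \eqref{eq:h2} holds. Repeated use of
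Lemma~\ref{lem:step} leads from $n$ to $p^w\fl{n/p^w}$, where $\om$ vanishes.
This proves the criterion for equality, and hence equality for $n<p^{w+1}$.

Finally, let $w\ge1$. As $Q(z)\equiv U(z^{p^w})\bmod p$, it remains to see that
$U\bmod p$ is not a polynomial. By \eqref{eq:DD} and Lemma~\ref{lem:log}, the
$m$-th coefficient of $\vartheta U/U=p^{-w}\vartheta g$ is non-zero modulo $p$
exactly when $m$ is a power of $p$. Modulo $p$, these coefficients are not
eventually periodic. So $\vartheta U/U\bmod p$ is not rational, which proves the
assertion.

\subsection{Theorem~\ref{thm:3}}
Since $w_0=\la-\delta+\al$ for $Q^{-n}$, the inequality \eqref{eq:bn} holds with
$\delta$ in place of $c$. As $(p-1)\la=N-s(N)$, this is the bound in $(i)$.
For $(ii)$ we may assume that $\al\ge1$. We have
$\om_{\la,\mu+\al}\ge\mu s_{\al-1}$, so that $Q^{-n}\in R_{\mu s_{\al-1}}$. By
Lemma~\ref{lem:log}, the series $1+\vartheta g$ lies in the same ring. The
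second formula in \eqref{eq:lagr} now gives the bound in $(ii)$. The cases of
equality are the content of the last two lemmas.

\begin{lem}\label{lem:power}
If $p$ is odd and $N$ is a power of $p$, then $v(b_{p^\al})=(N-1)\al$ for all
$\al\ge1$.
\end{lem}

\begin{lem}\label{lem:two}
If $p=2$, $N=2^d+1$ with $d\ge2$, and $n=2^\al$ with $\al\ge1$, then
$[z^{n-1}]Q(z)^{-n}$ has valuation exactly $\om_{\la,\mu+\al}(n-1)$.
\end{lem}

\section{A refinement of Dwork's congruence}\label{sec:dwork}

In this section we prove Proposition~\ref{prop:1}. For a function $A$ on
$\Z_{\ge0}$, we write $\gf A:=\sum_mA(m)z^m$, and $A_a(x):=A(a+px)$ for
$0\le a<p$. Given a function $\cH:\Z_{\ge0}\to\Q$ with $\cH(0)=0$, we put
$$
\eta(m):=\cH(m)-\frac1p\cH(\fl{m/p}),\qquad
D(A,A'):=\gf{\cH A}\gf{A'}-\gf A\gf{\cH A'}.
$$

\begin{lem}\label{lem:det}
Let $\nu\ge0$ be an integer, and let $\cM$ be a $\Z_p$-module of functions
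$\Z_{\ge0}\to\Z_p$ which contains $B$. Assume that, for all $A\in\cM$,
$0\le a<p$ and $m\ge0$,
$$
A_a\in p^{\nu a}(\Z_pB+p\cM)\qquad\text{and}\qquad
v\big(A(m)\eta(m)\big)\ge\nu\,s(m).
$$
Then $D(A,A')\in R_{\nu s}$ for all $A,A'\in\cM$.
\end{lem}

\begin{proof}
By iteration, the first assumption gives $\gf A\in R_{\nu s}$. The second one
says that $\gf{\eta A}\in R_{\nu s}$. From
$\cH(a+px)=\eta(a+px)+\cH(x)/p$ we get
\begin{equation}\label{eq:rec}
D(A,A')=\gf{\eta A}\gf{A'}-\gf A\gf{\eta A'}
+\frac1p\sum_{0\le a,a'<p}z^{a+a'}D(A_a,A'_{a'})(z^p).
\end{equation}
The first two terms on the right lie in $R_{\nu s}$. Since $D$ is bilinear and
$D(B,B)=0$, the series $D(A_a,A'_{a'})$ is $p^{1+\nu(a+a')}$ times a sum of
values of $D$ on $\cM\times\cM$.

We now prove that $v([z^n]D(A,A'))\ge\nu s(n)$, for all $A$ and $A'$ at once, by
induction on $n$. The constant term is $0$. For $n\ge1$, the last sum in
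\eqref{eq:rec} involves only coefficients of index $n'$ with $n=a+a'+pn'$. We
have $n'<n$ and $s(n)\le a+a'+s(n')$, which completes the induction.
\end{proof}

Let $\cL$ be the ring of functions $\phi:\Z_{\ge0}\to\Z_p$ such that
$v(\phi(x)-\phi(x'))\ge v(x-x')$ for all $x,x'$. Its subring
$\cC:=\Z_p+p\cL$ consists of the functions for which
$v(\phi(x)-\phi(x'))\ge1+v(x-x')$. Clearly, $\phi_a\in\cC$ for all $\phi\in\cL$.

We extend $B$ to real numbers $y\ge0$. Let $\Pi(n)$ be the product of the
integers in $[1,n]$ which are prime to $p$, and put
$$
B(y):=\frac{\prod_i\fl{e_iy}!}{\prod_j\fl{f_jy}!},\qquad
\Omega(y):=\frac{\prod_i\Pi(\fl{e_ipy})}{\prod_j\Pi(\fl{f_jpy})}.
$$
From $n!=p^{\fl{n/p}}\fl{n/p}!\,\Pi(n)$ we obtain
\begin{equation}\label{eq:Bp}
B(py)=p^{\Delta(y)}B(y)\,\Omega(y),\qquad
v(B(y))=\sum_{\ell\ge1}\Delta(y/p^\ell)\ge0 .
\end{equation}
Let $\cM$ be the module of all finite sums of functions
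$x\mapsto B(x+\xi)\phi(x)$, with $0\le\xi<1$ and $\phi\in\cL$.

\begin{lem}\label{lem:module}
We have $A_a\in\Z_pB+p\cM$ for all $A\in\cM$ and $0\le a<p$. Moreover, for
$r\ge0$ and $0\le u<p^{r+1}$, the function $x\mapsto B(u+p^{r+1}x)$ lies in
$p^{T_r(u)}(\Z_pB+p\cM)$.
\end{lem}

\begin{proof}
We have $\Pi(n+ep^{\ell+1})\equiv\Pi(n)\Pi(p^{\ell+1})^e\bmod p^{\ell+1}$ for
all $n,e,\ell\ge0$. As $\sum e_i=\sum f_j$, it follows that
$\Omega(y+p^\ell)\equiv\Omega(y)\bmod p^{\ell+1}$. Hence
$x\mapsto\Omega(x+\xi)$ lies in $\cC$ for every $\xi\ge0$.

Let $A(x)=B(x+\xi)\phi(x)$ and $\xi':=(a+\xi)/p\in[0,1)$. By \eqref{eq:Bp},
\begin{equation}\label{eq:Aa}
A_a(x)=p^{\Delta(\xi')}B(x+\xi')\chi(x),\qquad\text{where }
\chi(x):=\Omega(x+\xi')\phi_a(x),\quad\chi\in\cC .
\end{equation}
If $\xi'\ge1/M$, then $A_a\in p\cM$ by \eqref{eq:D}. If $\xi'<1/M$, then
$B(x+\xi')=B(x)$, so that $A_a\in B\cC\subset\Z_pB+p\cM$. This is the first
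assertion.

For the second one, we start from $A=B$ and apply \eqref{eq:Aa} successively
with $a=u_0,\dots,u_{r-1}$. At the $\ell$-th step, $\xi'$ is the fractional part
of $u/p^\ell$. So we arrive at an element of $p^{T_r(u)}\cM$. It remains to
apply the first assertion with $a=u_r$.
\end{proof}

The next lemma is a variant of \cite[Lemma~1]{KR} and of its extensions in
\cite{De1,De2}.

\begin{lem}\label{lem:harm}
Let $r,m\ge0$ be integers, $x:=\fl{m/p^{r+1}}$, and $m\le y<m+1$. Then
$$
v\Big(B(y)\big(H_{Lm}-p^{-r-1}H_{Lx}\big)\Big)\ge T_r(y)-r .
$$
\end{lem}

\begin{proof}
The difference $H_{Lm}-p^{-r-1}H_{Lx}$ is a sum of terms $1/K$, where either
$v(K)\le r$ or $Lp^{r+1}x<K\le Lm$. We show that
$v(B(y))\ge T_r(y)+v(K)-r$ for each of them. In the first case this is clear
from \eqref{eq:Bp}. In the second case, the interval $[K/L,y]$ contains no
multiple of $p^{r+1}$. Hence, for $r<\ell\le v(K)$, the interval
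$[K/(Lp^\ell),y/p^\ell]$ contains no integer. Its left end point is a multiple
of $1/L$, so that the fractional part of $y/p^\ell$ is at least $1/L\ge1/M$. By
\eqref{eq:D}, each of these values of $\ell$ contributes at least $1$ to the sum
in \eqref{eq:Bp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
Put $Z:=z^{p^{r+1}}$ and $B^{(u)}(x):=B(u+p^{r+1}x)$. For any $\cH$, and with
$G:=\gf{\cH B}$, splitting the series according to residues modulo $p^{r+1}$
gives
\begin{multline}\label{eq:split}
F(Z)G(z)-p^{-r-1}F(z)G(Z)
=F(Z)\sum_{m\ge0}B(m)\Big(\cH(m)-p^{-r-1}\cH\big(\fl{m/p^{r+1}}\big)\Big)z^m\\
+p^{-r-1}\sum_{0\le u<p^{r+1}}z^uD\big(B^{(u)},B\big)(Z).
\end{multline}
Take $\cH(m)=H_{Lm}$. By Lemma~\ref{lem:module} and the case $r=0$ of
Lemma~\ref{lem:harm}, the module $\cM$ satisfies the assumptions of
Lemma~\ref{lem:det} with $\nu=0$. Since $D(B,B)=0$, the second assertion of
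Lemma~\ref{lem:module} then gives
$$
D\big(B^{(u)},B\big)\in p^{1+T_r(u)}\Z_p[[z]].
$$
The first sum in \eqref{eq:split} is estimated by Lemma~\ref{lem:harm}. As
$T_r(n)$ depends only on $n$ modulo $p^r$, the coefficient of $z^n$ in
\eqref{eq:split} has valuation at least $T_r(n)-r$. Multiplication by $-p^{r+1}$
yields the proposition.
\end{proof}

\section{Proof of Lemmas~\ref{lem:c} and \ref{lem:ring}}\label{sec:5}

\subsection{Lemma~\ref{lem:c}}
If $p>M$, then $v(B(1))=0$ and the assertion is clear. Let $p\le M$. If
$m_i\ne0$, the fractional part of $m/p^{i+1}$ is at least $1/p\ge1/M$. Hence
$v(B(m))$ is at least the number of non-zero digits of $m$, and
$\la\ge1/(p-1)$. Since $p^{-h-1}<1/M$, we also have
\begin{equation}\label{eq:cut}
v(B(m))=T_{j+h}(m)\le T_j(m)+\sigma\qquad\text{for }0\le m<p^j.
\end{equation}
Let $J:=\lceil\sigma/\la\rceil$ and $r:=i+1+Jh$. We divide the digits
$n_{i+1},\dots,n_{r-1}$ into $J$ consecutive blocks of length $h$. Suppose that
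one block, say $n_j,\dots,n_{j+h-1}$, consists of zeros. Let $m$ be the least
residue of $n$ modulo $p^j$. Then
$$
T_r(n)\ge T_{j+h}(m)=v(B(m))\ge\la s(m)\ge\la s_i(n).
$$
If there is no such block, the least residue $m$ of $n$ modulo $p^r$ satisfies
$s(m)\ge s_i(n)+J$. Then \eqref{eq:cut} gives
$T_r(n)=T_r(m)\ge\la s(m)-\sigma\ge\la s_i(n)$.

For the ratios \eqref{eq:special}, we have $\Delta(x)=\sum_j\fl{N_jx}$ on
$[0,1)$. The floor function is superadditive, so that
$\Delta(n/p^\ell)\ge\sum_{j<\ell}n_j\Delta(p^{j-\ell})$. We sum over
$\ell\le i+h$ and use $\sum_{\ell=1}^h\Delta(p^{-\ell})=v(B(1))$. This gives
$T_{i+h}(n)\ge v(B(1))\,s_i(n)$. Letting $i\to\infty$, we see that
$\la=v(B(1))$, and then $h$ is admissible.

\subsection{Lemma~\ref{lem:ring}}
When two integers $m$ and $m'$ are added in base $p$, we have
\begin{equation}\label{eq:carry}
\om(m)+\om(m')-\om(m+m')=\sum_\ell(p\rho_\ell-\rho_{\ell+1})\ge0,
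\end{equation}
where $\ell$ runs over the positions which produce a carry. Hence $R_\om$ is a
ring. It is obviously closed, and the geometric series shows that elements with
constant term $1$ are units.

Since $\om(pn)\le\om(n)$, it follows from \eqref{eq:carry} that
$\om(jn)\le s(j)\om(n)$. In $(ii)$ we have $v(\ga)\ge1$, and therefore
\begin{equation}\label{eq:exp}
v(\ga^j/j!)=s(j)v(\ga)+\big(j-s(j)\big)\Big(v(\ga)-\frac1{p-1}\Big)
\ge s(j)\om(n)\ge\om(jn).
\end{equation}

\section{Proof of Lemma~\ref{lem:step}}\label{sec:6}

Let $\rho_\ell:=\min\{\ka,(w-\ell)_+\}$, so that $\rho_i=w-i$. Differentiating
the exponential, we obtain
$$
nQ_n=\sum_{m=1}^nm\ga_mQ_{n-m}.
$$
We claim that every term with $m\ne p^i$ has valuation greater than
$i+\om(n)$. If $v(m)\ge i$, this follows from \eqref{eq:h2} and
\eqref{eq:carry}.

Let $j:=v(m)<i$. By \eqref{eq:h1}, the term has valuation at least
$j+\om(m)+\om(n-m)$. As $p^i$ divides $n$, the addition of $m$ and $n-m$
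produces a carry at each of the positions $\ell=j,\dots,i-1$. At these positions
$p\rho_\ell-\rho_{\ell+1}\ge\rho_\ell\ge1$. For $\ell=i-1$ the first inequality
is strict, because $i>w-\ka$ implies $\rho_{i-1}>\rho_i$. By \eqref{eq:carry},
we get $\om(m)+\om(n-m)>\om(n)+i-j$, which proves the claim.

The term with $m=p^i$ has valuation $w+v(Q_{n-p^i})$, the left-hand side has
valuation $i+v(Q_n)$, and $w+\om(n-p^i)=i+\om(n)$. The lemma follows.

\section{Proof of Lemmas~\ref{lem:log} and \ref{lem:power}}\label{sec:7}

In this section and the next, $B(m)=(Nm)!/m!^N$. We use the notation of
Section~\ref{sec:dwork} with $\cH(m):=N(H_{Nm}-H_m)$ and $G:=\gf{\cH B}$, so
that $g=G/F$. Put $P(X):=X(X-1)\cdots(X-N+1)$. For $0\le a<p$ we have
$B_a=B\beta_a$, where
\begin{equation}\label{eq:beta}
\beta_a(x):=\Omega(x)\prod_{j=1}^a\frac{P\big(N(px+j)\big)}{(px+j)^N}.
\end{equation}
Since $H_{a+px}-H_x/p$ and $H_{Npx}-H_{Nx}/p$ lie in $\Z_p$, we also have
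\begin{equation}\label{eq:eta}
\eta(a+px)\equiv\sum_{Npx<K\le N(px+a)}\frac NK\mod N\Z_p .
\end{equation}

\subsection{Lemma~\ref{lem:log}}
For integers $X$ and $Y$, we have $P(X)\in p^\la\Z_p$ and, by Vandermonde's
convolution,
$$
P(X+Y)-P(X)=N!\sum_{j=1}^N\frac Yj\binom{Y-1}{j-1}\binom X{N-j}\in p^{\la-h}Y\Z_p .
$$
Taking $Y=Np(x-x')$, we see that $x\mapsto P(N(px+j))$ lies in $p^\mu\cC$. The
other factors in \eqref{eq:beta} lie in $\cC$. Hence $\beta_a\in p^{\mu a}\cC$.

If one of $N$ consecutive integers is removed, at least $\fl{N/p^\ell}-1$
multiples of $p^\ell$ remain for each $\ell\le h$. So the product of the
remaining integers has valuation at least $\la-h$. Each $K$ in \eqref{eq:eta} is
a factor of one of the numerators in \eqref{eq:beta}. It follows that
$v(\beta_a(x)\eta(a+px))\ge\mu a$, and therefore
$v(B(m)\eta(m))\ge\mu s(m)$ for all $m$.

Thus the module $B\cL$ satisfies the assumptions of Lemma~\ref{lem:det} with
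$\nu=\mu$, and
\begin{equation}\label{eq:DR}
D(\phi B,B)\in R_{\mu s}\qquad\text{for all }\phi\in\cL .
\end{equation}
For $\phi(x)=x$, we have
$D(\phi B,B)=F\,\vartheta G-G\,\vartheta F=F^2\,\vartheta g$. Since $F$ is a
unit of $R_{\mu s}$, the lemma is proved.

\subsection{Lemma~\ref{lem:power}}
Here $\mu=\la=(N-1)/(p-1)$. We write $R:=R_{\la s}$. We first show that
\begin{equation}\label{eq:three}
\frac{\beta_a(x)}{B(a)}\in1+pH_ax+p^2\cL,\qquad
\frac{B(a)}{N!^a}\equiv1\bmod p,\qquad \eta(a+px)\equiv H_a\bmod p .
\end{equation}
As $p$ is odd, we have $\Pi(p^\ell)\equiv-1\bmod p^\ell$, so that
$\pi(x):=(-1)^x\Pi(px)$ lies in $1+p\cL$. Since $p\mid N$, the functions
$\Omega(x)=\pi(Nx)/\pi(x)^N$ and $(1+px/j)^N$, for $1\le j<p$, lie in the group
$1+p^2\cL$. Next, $N/K\in p\Z_p$ whenever $N\nmid K$. This gives
$$
\frac{P(N(px+j))}{P(Nj)}=\prod_{K=N(j-1)+1}^{Nj}\Big(1+\frac{Npx}K\Big)
\in\Big(1+\frac{px}j\Big)(1+p^2\cL),
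$$
and the first relation follows. In the same way,
$$
\frac{P(Nj)}{N!}=j\prod_{K=1}^{N-1}\Big(1+\frac{N(j-1)}K\Big)\equiv j\equiv j^N\bmod p,
$$
which is the second one. The third one follows from \eqref{eq:eta}.

Put $Z:=z^p$ and $y:=N!\,z\in R$. By \eqref{eq:three} and \eqref{eq:DR}, the
following congruences hold modulo $pR$:
\begin{gather*}
F(z)\equiv F(Z)\sum_{a<p}y^a,\qquad
\gf{\eta B}\equiv F(Z)\sum_{a<p}H_ay^a,\\
\frac{z^a}pD(B_a,B)(Z)\equiv H_ay^aF(Z)^2(\vartheta g)(Z).
\end{gather*}
We insert them in \eqref{eq:split} with $r=0$, and divide by the unit
$F(z)F(Z)$. Since $y^p\in pR$, the result is
$$
g(z)-\frac1pg(Z)\equiv\big(1+(\vartheta g)(Z)\big)\sum_{a=1}^{p-1}\frac{y^a}a\mod pR .
$$
Let $u_\al$ be the coefficient of $z^{p^\al-1}$ in $1+\vartheta g$, so that
$u_0=1$. Comparison of the coefficients of $z^{p^\al-1}$ gives
$u_\al\equiv N!^{p-1}u_{\al-1}\bmod p^{(N-1)\al+1}$. Hence
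$v(u_\al)=(N-1)\al$.

Finally, let $n=p^\al$. By Lemma~\ref{lem:log}, the part of $ng$ of degree less
than $n$ lies in $pR$. So the same is true of $Q^{-n}-1$. By \eqref{eq:lagr}, we
get $b_n\equiv u_\al\bmod p^{(N-1)\al+1}$, and the lemma is proved.

\section{Proof of Lemma~\ref{lem:two}}\label{sec:8}

Here $\la=N-2$ and $\mu=\la-d$. Put $\om:=\om_{\la,\mu+\al}$ and $i_0:=\al-d$.
For $m<n$ we have
$$
\om(m)=\la s(m)-\sum_im_i(i-i_0)_+ ,
$$
and $\om(m)\ge\la-d+1\ge2$ if $m\ne0$. Consider the algebra
$\mathbb F_2[y_0,\dots,y_{\al-1}]/(y_0^2,\dots,y_{\al-1}^2)$, and write
$y^m:=\prod_iy_i^{m_i}$. For $\Phi=\sum_ma_mz^m\in R_\om$, put
$$
\overline\Phi:=\sum_{m<n}\big(2^{-\om(m)}a_m\bmod2\big)\,y^m .
$$
By \eqref{eq:carry}, the map $\Phi\mapsto\overline\Phi$ is a ring homomorphism.
We have to show that the monomial $y_0y_1\cdots y_{\al-1}$ occurs in
$\overline{Q^{-n}}$.

\subsection{First step: the images of $F$ and $nG$}
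Let $C(m)$ be the number of carries in the addition $Nm=m+2^dm$. Then
$$
v(B(m))=Ns(m)-s(Nm)=\la s(m)+C(m).
$$
We call $m$ \emph{sparse} if $C(m)=0$, that is, if no two of its non-zero digits
are at distance $d$. Thus $\overline F$ is the sum of the $y^m$ over the sparse
$m$ whose non-zero digits are all at positions $\le i_0$.

Let $1\le m<n$, and let $i$ be the position of the leading digit of $m$. We have
$v(\cH(m))=-\fl{\log_2Nm}$, which is $-i-d$ or $-i-d-1$. The second value
requires a carry both into and out of position $i+d$, and hence $C(m)\ge2$.
Therefore
$$
v\big(nB(m)\cH(m)\big)\ge\la s(m)-(i-i_0)\ge\om(m).
$$
The first inequality is an equality if and only if $m$ is sparse. The second one
is an equality if and only if $i\ge i_0$ and all other non-zero digits of $m$
are at positions $\le i_0$. So $nG\in R_\om$ modulo $z^n$, and $\overline{nG}$
is the sum of the $y^m$ over the $m$ with these two properties.

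\subsection{Second step: the image of $Q^{-n}$}
For $i<\al$, let $S_i$ be the sum of the $y^m$ over the sparse $m$ whose
non-zero digits are among the positions $i,i-d,i-2d,\dots$. With the conventions
$y_i=0$ and $S_i=1$ for $i<0$, we have $S_i=S_{i-d}+y_iS_{i-2d}$. Put
$X_i:=y_iS_{i-2d}/S_{i-d}$.

Sparseness is a separate condition on each residue class of positions modulo
$d$. Hence, for $i>i_0$, the terms of $\overline{nG}$ with leading position $i$
add up to $X_i\overline F$. For $i=i_0$ they add up to
$y_iS_{i-2d}\overline F/S_i$, which is again $X_i\overline F$, because
$y_i^2=0$. Consequently,
$$
\overline{ng}=\sum_{i=i_0}^{\al-1}X_i .
$$
From $S_i=S_{i-d}(1+X_i)$ and $X_i^2=0$, we get
$$
X_i=y_i(1+X_{i-d})=y_i+y_iy_{i-d}+y_iy_{i-d}y_{i-2d}+\cdots .
$$

For $1\le m<n$ we have $v(ng_m)\ge\om(m)\ge2$. So the first inequality in
\eqref{eq:exp}, applied to $\exp(-ng_mz^m)$, is strict for $j\ge2$, and the
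image of this exponential is $1+\overline{ng_mz^m}$. The product of two
monomials of the same $X_i$ is zero. It follows that
$$
\overline{Q^{-n}}=\prod_{i=i_0}^{\al-1}(1+X_i).
$$
The factors involve disjoint sets of variables, one for each residue class
modulo $d$, and the last monomial of $X_i$ is the product of all the variables
in its class. Hence $y_0y_1\cdots y_{\al-1}$ has coefficient $1$, as required.

\def\refname{Bibliography}
\end{document}
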